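# Disjoint shortest paths by counting: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bentert, Nichterlein, Renken and Zschoche proved that $k$ disjoint shortest paths in an undirected $n$-vertex graph can be found in time $O(k\,n^{16k\cdot k!+k+1})$. We give a short proof from first principles. An elementary recurrence counts the solutions, and the triangle inequality shows that it never produces more than $k\,3^{k-1}$ terminal pairs.

## 1. Introduction

An instance of *$k$-Disjoint Shortest Paths* ($k$-DSP) consists of a simple, undirected, unweighted graph $G$ on $n\ge 2$ vertices and $k$ pairs $(s_1,t_1),\dots,(s_k,t_k)$ of vertices. A *solution* is a tuple of pairwise vertex-disjoint paths $P_1,\dots,P_k$ in which each $P_i$ is a shortest $s_i$–$t_i$ path.

**Previous results.** Eilam-Tzoreff [6] introduced the problem and solved the case $k=2$. Lochet [8] gave the first polynomial algorithm for every fixed $k$, with running time $n^{O(k^{5^k})}$. The main theorem of Bentert, Nichterlein, Renken and Zschoche [3] improves this to $O(k\,n^{16k\cdot k!+k+1})$.

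Three preprints of November 2026 solve the more general directed problem. Cao, Qi and Wang [4] obtain an exponent doubly exponential in $k$. Amiri [2] and Lochet, Ramanujan and Saurabh [9] obtain time $n^{O(k^2)}$, and [9] also sketches an improvement to $n^{O(k\log k)}$.

To my knowledge, the simplest existing proof is that of [9]. It embeds the vertices in $\mathbb Z^k$ and bounds the total variation of a shortest path between its visits to a box. An averaging argument then splits boxes recursively so that few arcs of a solution cross each face. Finally, a dynamic program over boxes and coloured crossing arcs searches for such a decomposition, and is proved sound and complete.

**What is new.** We prove the following theorem, which contains the main theorem of [3].

> **Theorem.** Let $q=k\,3^{k-1}$. A deterministic algorithm counts the solutions of a $k$-DSP instance, and finds one if there is one, in time $O(n^{5q+3})$. The implied constant is independent of $k$. In particular, $k$-DSP can be solved in time $O(k\,n^{16k\cdot k!+k+1})$.

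The last sentence follows from $3^{k-1}\le 2\cdot k!$, which gives $5q+3\le 13k\cdot k!$.

The main contribution is the proof. It consists of an exact recurrence (Lemma 1) and one monovariant (Lemma 2). It needs no embedding, no structure theorem about solutions, no averaging, no search for a decomposition, and no algorithm for acyclic digraphs. It uses no result from the literature.

As far as I know, the counting statement for general fixed $k$ is also new. For finding a solution, the algorithms of [2, 9] remain asymptotically faster and more general. Our setting is exactly that of [3].

**Sources of ideas.** Advancing the ends of paths step by step goes back to Fortune, Hopcroft and Wyllie [7], and splitting terminal pairs is used in [3, 8]. Subtracting colliding configurations is the classical way to count injective maps. Akmal, Vassilevska Williams and Wein [1] use this idea, in characteristic two, for two shortest paths. Lemma 2 was suggested by a theorem of Dumas, Foucaud, Perez and Todinca [5]: if $k$ shortest paths cover the edges of a graph, then its breadth-first layers have size $O(3^k)$. The lens in our proof of that lemma is the "lune" of relative neighbourhood graphs [10].

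## 2. A recurrence

Write $d$ for distance in $G$. A *list* $S$ is a finite sequence of pairs $(a,b)$ of vertices with $d(a,b)<\infty$. We allow $a=b$, and repeated pairs count as separate entries. Let $V(S)$ be the set of vertices that occur in $S$.

A *routing* of $S$ chooses a shortest $a$–$b$ path for each entry $(a,b)$. The *interior* of a path is the set of its vertices other than its ends. We count routings in two ways.

- $D(S)$ is the number of routings whose paths are pairwise vertex-disjoint. The empty list has $D=1$.
- $N(S,W)$, for $W\subseteq V(S)$, is the number of routings whose interiors are disjoint from each other and from $W$.

We want $D(S_0)$, where $S_0=((s_1,t_1),\dots,(s_k,t_k))$. If some $d(s_i,t_i)$ is infinite, the answer is $0$, so assume that $S_0$ is a list. We use two operations on lists.

- A **cut** of $S$ at $v$ takes one entry $(a,b)$ with $v\notin\{a,b\}$ and $d(a,v)+d(v,b)=d(a,b)$, and replaces it by the two entries $(a,v),(v,b)$.
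- A **trim** of $S$ deletes every entry with $d(a,b)\le1$. It replaces every other entry $(a,b)$ by some $(a',b')$ such that $a'$ is adjacent to $a$, $b'$ is adjacent to $b$, and $d(a',b')=d(a,b)-2$.

**Lemma 1.** *For every list $S$, and whenever $v\in W\subseteq V(S)$,*

$$
D(S)=\begin{cases}0&\text{if two entries of $S$ share a vertex,}\\ N(S,V(S))&\text{otherwise,}\end{cases}\tag{1}
$$

$$
N(S,W)=N(S,W\setminus\{v\})-\sum_{S'\text{ a cut of $S$ at $v$}}N(S',W),\tag{2}
$$

$$
N(S,\emptyset)=\sum_{S'\text{ a trim of }S}D(S').\tag{3}
$$

*Proof.* Identity (1) restates the definitions.

For (2), consider a routing counted by $N(S,W\setminus\{v\})$ but not by $N(S,W)$. Exactly one of its paths has $v$ in its interior. Splitting that path at $v$ gives a routing counted by $N(S',W)$, where $S'$ is the corresponding cut. Conversely, take a routing counted by $N(S',W)$ and join the paths for $(a,v)$ and $(v,b)$. The result is an $a$–$b$ walk of length $d(a,b)$, hence a shortest path. The only new interior vertex is $v$, which lies in no other interior because $v\in W$. These two maps are mutually inverse.

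For (3), delete the ends of every path. An entry with $d(a,b)\le 1$ has a unique shortest path, which disappears. For any other entry, deleting the ends is a bijection from the shortest $a$–$b$ paths to the shortest $a'$–$b'$ paths, taken over all permitted $(a',b')$. The old interiors are pairwise disjoint exactly when the new paths are. ∎

**The algorithm.** Evaluate $D(S_0)$ recursively by (1)–(3), choosing any $v\in W$ in (2) and returning $1$ for the empty list. Store every value, so that none is computed twice.

The recursion terminates. Every cut or trim decreases $\sum_{(a,b)\in S}d(a,b)^2$ or produces the empty list. The other calls keep $S$, and either pass from $D$ to $N$ or shrink $W$. Note also that every call to $N$ satisfies $W\subseteq V(S)$, since a cut removes no vertex from $V(S)$.

## 3. The lists stay short

**Lemma 2.** *Every list reached by the recursion has at most $q=k\,3^{k-1}$ entries.*

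*Proof.* Define the *lens* of a pair $(a,b)$ by

$$
L(a,b)=\{x:\ d(a,x)<d(a,b)\ \text{ and }\ d(x,b)<d(a,b)\}.
$$

It contains neither $a$ nor $b$. Let $m_S(x)$ be the number of entries of $S$ whose lens contains $x$, and put

$$
\Phi(S)=\sum_{(a,b)\in S}\left(3^{m_S(a)}+3^{m_S(b)}\right).
$$

Then $\Phi(S)\ge 2|S|$ for every list $S$, and $\Phi(S_0)\le 2k\,3^{k-1}=2q$. It therefore suffices to show that $\Phi(S')\le\Phi(S)$ whenever the recursion passes from $S$ to a trim or a cut $S'$.

*Trims.* Suppose that $(a,b)$ becomes $(a',b')$, and let $x$ and $x'$ be adjacent vertices. If $x'\in L(a',b')$, then

$$
d(a,x)\le d(a',x')+2<d(a',b')+2=d(a,b).
$$

Likewise $d(x,b)<d(a,b)$, so $x\in L(a,b)$. Hence $m_{S'}(x')\le m_S(x)$. A trim either deletes an end $x$ of an entry or moves it to a neighbour $x'$. So each term of $\Phi$ disappears or does not increase.

*Cuts.* Suppose that $(a,b)$ becomes $(a,v),(v,b)$. If $x\in L(a,v)$, then $d(a,x)<d(a,v)<d(a,b)$ and

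$$
d(x,b)\le d(x,v)+d(v,b)<d(a,v)+d(v,b)=d(a,b).
$$

Thus $L(a,v)\subseteq L(a,b)$, and symmetrically $L(v,b)\subseteq L(a,b)$. The two new lenses are disjoint, since a common vertex $x$ would satisfy

$$
d(a,x)+d(x,b)<d(a,v)+d(v,b)=d(a,b).
$$

Hence $m_{S'}(x)\le m_S(x)$ for every $x$. Moreover, $v$ lies in the old lens and in neither new one. Writing $m=m_S(v)$, we get $m_{S'}(v)=m-1$.

The recursion cuts only at vertices $v\in W\subseteq V(S)$, so $v$ already contributes a term $3^m$ to $\Phi(S)$. This term drops to $3^{m-1}$. The drop pays exactly for the two new occurrences of $v$, which contribute $3^{m-1}$ each. No other term increases. ∎

## 4. Proof of the theorem

*Counting.* Compute all distances by breadth-first search in time $O(n^3)$, and run the algorithm. By Lemma 1 it returns the number of solutions.

By Lemma 2 it meets at most $\sum_{p=0}^{q}n^{2p}\le 2n^{2q}$ lists. Each list has at most $4^q\le n^{2q}$ sets $W$, each giving at most $q+1$ terms in (2). It also has at most $n^{2q}$ candidates for a trim in (3). So $O(q\,n^{4q})$ terms are examined in total.

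A shortest $a$–$b$ path is determined by its vertex set, so every value is at most $2^{qn}$ and has $O(qn)$ bits. Forming a term, looking it up in a balanced search tree, and adding or subtracting it therefore take time $O(q^2n)$. The total is $O(q^3n^{4q+1})$.

*Finding a solution.* If the count is positive, use the standard self-reduction. Go through the edges once, and delete an edge whenever its deletion leaves every $d(s_i,t_i)$ unchanged and the count positive. The final graph contains a solution, which is also a solution in $G$. Any remaining edge outside this solution would have been deleted when it was examined. So the remaining edges are exactly those of the $k$ paths.

This takes at most $n^2$ counts, and hence time $O(q^3n^{4q+3})$. Since $q^3=O(2^q)$ and $n\ge2$, this is $O(n^{5q+3})$. ∎
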